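\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[corollary]{Example}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[corollary]{Remark}
\numberwithin{equation}{section}

\title[Hilbert functions of ideal classes]{Hilbert functions of ideal classes of Artin-Schelter regular algebras}
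\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Artin-Schelter regular algebras, ideals, Hilbert series, Macaulay's theorem}
\subjclass{Primary 16S38, 16E65, 13D40}

\begin{document}

\begin{abstract}
De Naeghel and Van den Bergh showed that, over a three dimensional Koszul Artin-Schelter regular algebra, the Hilbert series of rank one torsion free modules of projective dimension one are classified by Castelnuovo polynomials. We strengthen this in two ways. First, we prove it for every noetherian Cohen-Macaulay Artin-Schelter regular algebra, of any dimension, which has two independent elements of degree one. Second, for the original algebras we remove the restriction on the projective dimension. As a consequence Macaulay's theorem, Gotzmann's persistence theorem and the Bigatti-Hulett-Pardue theorem hold for all quantum polynomial rings in three variables.
\end{abstract}

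\maketitle
\tableofcontents

\section{Introduction and main results}

Let $k$ be an algebraically closed field and let $S=k[x,y,z]$. Two classical results describe the Hilbert functions of graded ideals $I\subset S$. Macaulay's theorem \cite{Mac} covers all ideals, by means of a sharp lower bound for $\dim I_{m+1}$ in terms of $\dim I_m$. The second result concerns the saturated ideals of subschemes of length $n$ in $\PP^2$. Their Hilbert series are the series
\[
\frac{1}{(1-t)^3}-\frac{s(t)}{1-t}
\]
in which $s(t)=\sum_i s_it^i\in\ZZ[t]$ is a \emph{Castelnuovo polynomial of weight $n$}. This means that $s(1)=n$ and that for some $\sigma\ge0$
\begin{equation}\label{eq:cast}
s_i=i+1\quad(0\le i<\sigma),\qquad \sigma\ge s_\sigma\ge s_{\sigma+1}\ge\cdots\ge0 .
\end{equation}
The same polynomials govern arithmetically Cohen-Macaulay subschemes of codimension two in any projective space \cite{El,GP}.

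We are interested in these results when $S$ is replaced by a noetherian Artin-Schelter regular algebra $A$ (see \S\ref{sec:AS}). In that setting one works with ideal classes, that is, with rank one torsion free graded modules. Such a module has a unique shift $I$ whose Hilbert series can be written as
\begin{equation}\label{eq:norm}
h_I(t)=h_A(t)\bigl(1-(1-t)^2s(t)\bigr)
\end{equation}
with $s(t)\in\ZZ[t,t^{-1}]$. We then call $I$ \emph{normalized} with \emph{invariant} $n=s(1)$.

A three dimensional Koszul Artin-Schelter regular algebra is called a \emph{quantum polynomial ring in three variables}. For these algebras De Naeghel and Van den Bergh \cite[Theorem A]{DV} proved that the $s(t)$ which arise from modules of projective dimension at most one are exactly the Castelnuovo polynomials. The modules in question are the points of the Hilbert schemes of Nevins and Stafford \cite{NS}. De Naeghel and Marconnet \cite[Theorem 2]{DM} obtained the analogue for three dimensional algebras with cubic relations. Related work in dimension three includes \cite{DN}, on Cohen-Macaulay modules of GK-dimension two, and \cite{Chan}, where Chan bounds the Hilbert functions of saturated submodules of a free module with a given Hilbert polynomial. All these results concern modules of projective dimension one over three dimensional algebras. The existence proof in \cite{DV} relies on a curve of point modules.

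Our first main result shows that the dimension, the Koszul property and the point modules are all irrelevant.

\begin{theoremA}
Let $A$ be a noetherian Cohen-Macaulay Artin-Schelter regular algebra, of any global dimension, with $\dim A_1\ge2$. Then \eqref{eq:norm} is the Hilbert series of a normalized rank one torsion free $A$-module of projective dimension at most one and invariant $n$ if and only if $s(t)$ is a Castelnuovo polynomial of weight $n$.
\end{theoremA}

Besides the algebras of \cite{DV,DM}, this covers the Sklyanin algebras of every dimension \cite{TV} and the noetherian regular PI algebras with $\dim A_1\ge 2$ \cite{SZ}. The algebra need not be generated in degree one.

\begin{example}
Let $A$ be a four dimensional Sklyanin algebra and let $n=3$. Exactly two Hilbert functions occur, namely
\[
0,0,3,10,22,\ldots\qquad\text{and}\qquad 0,1,4,11,23,\ldots
\]
They come from $s=1+2t$ and $s=1+t+t^2$. Their commutative counterparts are the ideals of a twisted cubic and of a plane cubic in $\PP^3$.
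\end{example}

\begin{remark}
The conclusion of Theorem A fails whenever $\dim A_1\le1$. Indeed $s=1$ would give $\dim I_1=2$ and $\dim I_2=2\dim A_1-1$. This is negative if $A_1=0$. If $\dim A_1=1$ it contradicts the injectivity of multiplication by a linear form.
\end{remark}

Our second main result returns to the algebras of \cite{DV} and treats \emph{all} rank one torsion free modules. For $v\in\NN$ put
\[
v^+=v+\min\Bigl\{\delta\in\NN \Bigm| v\le \tbinom{\delta}{2}\Bigr\}.
\]
This is a strictly increasing function of $v$, whose first values are
\[
\begin{array}{c|ccccccccccc}
v&0&1&2&3&4&5&6&7&8&9&10\\ \hline
v^+&0&3&5&6&8&9&10&12&13&14&15
\end{array}
\]

\begin{theoremB}
Let $A$ be a quantum polynomial ring in three variables. For a function $h:\ZZ\to\NN$ and an integer $n$ the following are equivalent.
\begin{enumerate}
\item $h$ is the Hilbert function of a normalized rank one torsion free $A$-module with invariant $n$.
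\item $h(m+1)\ge h(m)^+$ for all $m$, and $h(m)=\binom{m+2}{2}-n$ for $m\gg0$.
\item $h$ is the Hilbert function of a graded right ideal $I\subset A$ with $\dim(A/I)_m=n$ for $m\gg0$.
\end{enumerate}
\end{theoremB}

\begin{example}
For $n=0$ Theorem A allows only the Hilbert function of $A$. Theorem B allows infinitely many, for instance $0,0,3,9,15,21,\ldots$. On the other hand the value $4$ can never be followed by $7$, because $4^+=8$.
\end{example}

The proof also gives Macaulay's theorem itself, as well as a version for modules.

\begin{corollary}\label{cor:mac}
Let $A$ be a quantum polynomial ring in three variables.
\begin{enumerate}
\item A function $h:\ZZ\to\NN$ is the Hilbert function of a graded right ideal of $A$ if and only if $h(m)\le\dim A_m$ and $h(m+1)\ge h(m)^+$ for all $m$.
\item For any integers $\alpha_1,\ldots,\alpha_r$, the graded quotients of $\bigoplus_iA(-\alpha_i)$ have the same set of Hilbert functions as those of $\bigoplus_iS(-\alpha_i)$.
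\item For any $r$, the torsion free modules of rank $r$ over $A$ have the same set of Hilbert functions as those over $S$.
\end{enumerate}
\end{corollary}

Write $\beta_{i,m}(I)=\dim\Tor_i(I,k)_m$ for the graded Betti numbers. For $A=S$ the next statement is due to Bigatti, Hulett and Pardue \cite{Bi,Hu,Pa}.

\begin{corollary}\label{cor:betti}
Let $A$ be a quantum polynomial ring in three variables, and let $I$ be a graded right ideal or a normalized rank one torsion free module. Let $L\subset S$ be the lexicographic ideal with the same Hilbert function. Then
\[
\beta_{i,m}(I)\le\beta_{i,m}(L)\qquad\text{for all }i,m.
\]
Some right ideal of $A$ with this Hilbert function attains all these bounds.
\end{corollary}

\begin{remark}
In contrast with Theorem A, Macaulay's theorem does not extend to arbitrary dimension. There are quadratic Artin-Schelter regular algebras without point modules \cite{Va}, and over those no cyclic module has Hilbert function $1,1,1,\ldots$. We do not know whether Macaulay's bound remains a necessary condition for quantum polynomial rings in more than three variables.
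\end{remark}

We end this introduction with an outline of the proofs. Like its model in \cite{DV}, Theorem A follows from a description of the minimal resolutions in arbitrary rank.

\begin{theoremC}
Let $A$ be as in Theorem A. Let $\alpha_1\le\cdots\le\alpha_{r_0}$ and $\beta_1\le\cdots\le\beta_{r_1}$ be integers, with $r_0\ge1$ and $r_1\ge0$. There is a torsion free $A$-module $M$ with minimal resolution
\begin{equation}\label{eq:res}
0\to\bigoplus_{j=1}^{r_1}A(-\beta_j)\to\bigoplus_{i=1}^{r_0}A(-\alpha_i)\to M\to0
\end{equation}
if and only if $r_1<r_0$ and $\beta_j>\alpha_{j+1}$ for $j=1,\ldots,r_1$.
\end{theoremC}

For quantum polynomial rings in three variables this is \cite[Theorem C]{DV} in its ``ladder'' form, and the proof of necessity given there carries over. The new part is existence. We build $M$ by repeatedly dividing an element by a linear form, and we show that a suitable linear form creates no torsion.

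Theorem B rests on the following inequality.

\begin{theoremD}
Let $A$ be a quantum polynomial ring in three variables, let $M$ be a torsion free $A$-module and let $V$ be a subspace of some $M_p$. Then
\[
\dim VA_1\ge(\dim V)^+ .
\]
\end{theoremD}

We also show that equality for $V$ implies equality for $VA_1$ (Proposition \ref{prop:pers}). For ideals of $S$ this is Gotzmann's persistence theorem \cite{Go}.

The usual commutative proofs pass to monomial ideals \cite{Mac} or restrict to a hyperplane \cite{Gr}. Neither tool is at our disposal for a generic Sklyanin algebra. Instead we view $(V,VA_1,VA_2)$ as a representation of the Beilinson quiver of $A$. For a well chosen minimal counterexample this representation has only scalar endomorphisms and no second self-extensions. Its Euler form is then at most one, which turns out to imply the desired inequality. Bounding an Euler form in this way is familiar for stable objects, on $\PP^2$ \cite{DL} and on its deformations \cite{NS,LZ}. Here minimality takes the place of stability.

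\section{Notations and conventions}

The field $k$ is algebraically closed, of any characteristic. We write $\dim$ for $\dim_k$, and $\NN$ contains $0$. Noetherian means left and right noetherian. Unless we say otherwise, $A$-modules are finitely generated graded right modules, submodules and right ideals are graded, and homomorphisms have degree zero. Shifts are given by $M(j)_m=M_{j+m}$.

\section{Preliminaries}

\subsection{Artin-Schelter regular algebras}\label{sec:AS}

A connected graded algebra $A$ is \emph{Artin-Schelter regular} \cite{AS} if it has finite global dimension $d$ and polynomial growth, and if the graded space $\underline{\Ext}^i_A(k,A)$ is one dimensional for $i=d$ and zero otherwise. A noetherian such algebra is \emph{Cohen-Macaulay} if
\[
\min\{i\mid\underline{\Ext}^i_A(M,A)\ne0\}=\GKdim A-\GKdim M
\]
for every module $M\neq0$. Three dimensional Artin-Schelter regular algebras generated in degree one are noetherian and Cohen-Macaulay \cite[Theorem 8.1]{ATV1}, \cite[Theorem 4.1]{ATV2}.

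For the rest of the paper $A$ satisfies the hypotheses of Theorem A.

\subsection{Hilbert series}

Put $h_M(t)=\sum_m(\dim M_m)t^m$. A finite free resolution shows that $q_M(t)=h_M(t)/h_A(t)$ lies in $\ZZ[t,t^{-1}]$. We define integers $\rk M$ and $c_1(M)$ by
\[
q_M(t)\equiv\rk M+c_1(M)(1-t)\pmod{(1-t)^2}.
\]
Both are additive on exact sequences, and $c_1(M(j))=c_1(M)+j\rk M$. A module of rank one is normalized precisely when $c_1=0$. For $0<t<1$ the Hilbert series converge and $q_M(t)\ge0$. Hence $\rk M\ge0$, and $c_1(M)\ge0$ if $\rk M=0$.

The GK-dimension of $M\ne0$ is the order of the pole of $h_M(t)$ at $t=1$ (see \cite[\S2]{ATV2}, \cite{StZ}). So the Cohen-Macaulay property gives
\begin{equation}\label{eq:CM}
\begin{aligned}
\rk M=0&\ \Longrightarrow\ \underline{\Hom}_A(M,A)=0,\\
\rk M=c_1(M)=0&\ \Longrightarrow\ \underline{\Ext}^1_A(M,A)=0 .
\end{aligned}
\end{equation}
These are the only consequences of that property which we use.

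By \eqref{eq:CM} every non-zero right ideal has rank one. The right annihilator of a non-zero homogeneous element therefore has rank zero, so it vanishes. Thus $A$ is a domain. Let $Q$ be its graded quotient ring, obtained by inverting the non-zero homogeneous elements. Since $Q$ has a unit of degree one, we have $M\otimes_AQ\cong Q^{\rk M}$. The module $M$ is \emph{torsion free} if $M\to M\otimes_AQ$ is injective, or equivalently if $M$ has no non-zero submodule of rank zero. Multiplying on the left by a common denominator embeds such a module in a free module.

\begin{lemmas}\label{lem:hull}
Let $F$ be a free submodule of a torsion free module $M$. If $\rk(M/F)=c_1(M/F)=0$ then $M=F$.
\end{lemmas}

\begin{proof}
The inclusion splits by \eqref{eq:CM}. So $M/F$ is isomorphic to a submodule of $M$ of rank zero.
\end{proof}

\subsection{Quantum polynomial rings in three variables}\label{sec:three}

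Here we assume that $A$ is three dimensional and Koszul. Then $h_A(t)=(1-t)^{-3}$, so a module $I$ is normalized of rank one with invariant $n$ if and only if $\dim A_m-\dim I_m=n$ for $m\gg0$.

We recall the following facts from \cite[\S1]{AS} and \cite[\S2]{ATV1}. The algebra $A$ has generators $x_1,x_2,x_3$ of degree one and a three dimensional space of relations $R\subset A_1\otimes A_1$. There is a tensor $w=\sum c_{ilj}\,x_i\otimes x_l\otimes x_j$ such that each of the families
\[
f_j=\sum_{i,l}c_{ilj}\,x_i\otimes x_l\quad(j=1,2,3),\qquad
g_i=\sum_{l,j}c_{ilj}\,x_l\otimes x_j\quad(i=1,2,3)
\]
is a basis of $R$. If $N$ is any graded right module, then tensoring $N$ with the minimal resolution of the left module $k$ gives in degree $m$ the complex
\begin{equation}\label{eq:koszul}
0\to N_{m-3}\to N_{m-2}^3\to N_{m-1}^3\to N_m\to0
\end{equation}
with maps
\[
u\mapsto(ux_i)_i,\qquad (u_i)_i\mapsto\Bigl(\sum_{i,l}c_{ilj}u_ix_l\Bigr)_j,\qquad (u_j)_j\mapsto\sum_ju_jx_j .
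\]

\begin{lemmas}\label{lem:koszul}
Let $N$ be a graded right $Q$-module and let $\gamma:A_1\to N_p$ be a linear map. Assume that the map $a\otimes b\mapsto\gamma(a)b$ vanishes on $R$. Then there is a unique $u\in N_{p-1}$ such that $\gamma(a)=ua$ for all $a\in A_1$.
\end{lemmas}

\begin{proof}
The module $N$ is flat over $A$ and $N\otimes_Ak=0$, so \eqref{eq:koszul} is exact. The hypothesis says that $(\gamma(x_i))_i$ is killed by the second map, for $m=p+2$.
\end{proof}

We also need the well-known twisted cyclic symmetry of $w$.

\begin{lemmas}\label{lem:nu}
There is a linear automorphism $\nu$ of $A_1$ such that $R$ is spanned by each of the families
\begin{gather}
\sum_{i,j}c_{ilj}\,\nu(x_j)\otimes x_i\qquad(l=1,2,3),\label{eq:span1}\\
\sum_{l,j}c_{ilj}\,\nu(x_l)\otimes\nu(x_j)\qquad(i=1,2,3).\label{eq:span2}
\end{gather}
\end{lemmas}

\begin{proof}
We have $w=\sum_jf_j\otimes x_j=\sum_ix_i\otimes g_i$. Expressing the basis $(g_i)$ in terms of $(f_j)$ we get $w=\sum_j\nu(x_j)\otimes f_j$ with $\nu$ invertible. Comparing this with $w=\sum_lf_l\otimes x_l$ shows that \eqref{eq:span1} equals $f_l$.

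It also shows that $w$ is fixed by the map $a\otimes b\otimes c\mapsto\nu(c)\otimes a\otimes b$, and hence by its cube $\nu\otimes\nu\otimes\nu$. Since $R$ is the smallest subspace with $w\in R\otimes A_1$, it is stable under $\nu\otimes\nu$. Finally \eqref{eq:span2} equals $(\nu\otimes\nu)(g_i)$.
\end{proof}

\section{Proof of Theorem C}

In this section $A$ is any algebra as in Theorem A.

\subsection{Proof of necessity}

We follow the argument of \cite{DV}. Let $M$ be torsion free with minimal resolution \eqref{eq:res}. Then $M\ne0$, so $r_0-r_1=\rk M>0$.

Suppose that $\beta_j\le\alpha_{j+1}$ for some $j$. By minimality the first $j$ relations involve only the first $j$ generators. They define an injection
\[
\bigoplus_{i\le j}A(-\beta_i)\to\bigoplus_{i\le j}A(-\alpha_i)
\]
whose cokernel has rank zero. The induced map from this cokernel to $M$ is therefore zero. So the first generator of $M$ vanishes, contrary to minimality.

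\subsection{Division by a linear form}

\begin{lemmas}\label{lem:coprime}
Let $0\ne l\in A_1$ and let $b\in A$ be homogeneous with $b\notin Al$. Then
\[
\{a\in A\mid bl^{-1}a\in A\}=lA .
\]
\end{lemmas}

\begin{proof}
The left hand side is a right ideal $J$ containing $lA$. The modules $J/lA$ and $A/J$ have rank zero, and
\[
c_1(J/lA)+c_1(A/J)=c_1(A/lA)=1 .
\]
Both terms on the left are non-negative integers. Now $A/J$ is a shift of $(A+bl^{-1}A)/A$, which is non-zero because $bl^{-1}\notin A$. As $A+bl^{-1}A\subset Q$ is torsion free, Lemma \ref{lem:hull} gives $c_1(A/J)\ge1$. Hence $c_1(J/lA)=0$. Since $lA$ is free, a second application of Lemma \ref{lem:hull} gives $J=lA$.
\end{proof}

The next lemma uses a device which goes back to Amitsur \cite{Am}.

\begin{lemmas}\label{lem:choice}
For every homogeneous $0\neq b\in A$ there is $0\ne l\in A_1$ with $b\notin Al$.
\end{lemmas}

\begin{proof}
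Choose independent $x,y\in A_1$. The element $z=xy^{-1}$ of the division ring $Q_0$ is not in $k$, so it is transcendental over $k$. For $\lambda\in k$ we have $x-\lambda y=(z-\lambda)y$, whence
\[
b(x-\lambda y)^{-1}=by^{-1}(z-\lambda)^{-1}.
\]
The elements $(z-\lambda)^{-1}$ of $k(z)$ are linearly independent over $k$. Thus the infinitely many elements $b(x-\lambda y)^{-1}$ are independent, and they cannot all lie in the finite dimensional space $A_{\deg b-1}$.
\end{proof}

\begin{propositions}\label{prop:divide}
Let $M$ be torsion free, let $0\ne u\in M_\beta$ and let $\alpha<\beta$. Denote by $eA$ the free module on a generator $e$ of degree $\alpha$. Then there is $0\ne f\in A_{\beta-\alpha}$ such that
\[
(M\oplus eA)/(ef-u)A
\]
is torsion free.
\end{propositions}

\begin{proof}
Assume first that $\beta-\alpha=1$. As $M$ embeds in a free module, there is a homomorphism $\phi$ from $M$ to a shift of $A$ with $b=\phi(u)\ne0$. By Lemma \ref{lem:choice} we may choose $0\neq l\in A_1$ with $b\notin Al$. Consider the map
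\[
M\oplus eA\to M\otimes_AQ:\quad u'+ea\mapsto u'+ul^{-1}a .
\]
Its kernel contains $el-u$. Conversely, suppose that $u'+ul^{-1}a=0$. Applying $\phi\otimes_A Q$ gives $bl^{-1}a\in A$. By Lemma \ref{lem:coprime} we have $a=la'$ with $a'\in A$, and then $u'+ea=(el-u)a'$. So the kernel is $(el-u)A$, and we may take $f=l$.

If $\beta-\alpha>1$, use the case just treated to form a torsion free module $M'=(M\oplus e'A)/(e'l-u)A$ with $\deg e'=\beta-1$. The class of $e'$ in $M'$ is non-zero. By induction there is $f'\ne0$ such that $(M'\oplus eA)/(ef'-e')A$ is torsion free. Eliminating the generator $e'$ shows that $f=f'l$ has the required property.
\end{proof}

\subsection{Proof of sufficiency}

Assume that $r_1<r_0$ and that $\beta_j>\alpha_{j+1}$ for all $j$. Let $e_1,\ldots,e_{r_0}$ be free generators of degrees $\alpha_1,\ldots,\alpha_{r_0}$, and fix $0\ne x\in A_1$. We choose successively non-zero elements $a_j\in A_{\beta_j-\alpha_{j+1}}$ such that, with
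\[
\rho_j=e_{j+1}a_j-e_1x^{\beta_j-\alpha_1},
\]
all the modules
\[
M^{(j)}=(e_1A\oplus\cdots\oplus e_{j+1}A)/(\rho_1A+\cdots+\rho_jA)\qquad(0\le j\le r_1)
\]
are torsion free.

The module $M^{(0)}$ is free. Suppose that $M^{(j-1)}$ has been constructed. The map $e_1A\to M^{(j-1)}$ is injective, since $A$ is a domain and $a_1,\ldots,a_{j-1}$ are non-zero. So Proposition \ref{prop:divide} applies to $u=e_1x^{\beta_j-\alpha_1}$ and $\alpha=\alpha_{j+1}$, and it provides $a_j$.

The $\rho_j$ define a map $\bigoplus_jA(-\beta_j)\to\bigoplus_iA(-\alpha_i)$. It is injective, because its rows $2,\ldots,r_1+1$ form a diagonal matrix with non-zero diagonal entries. Its cokernel is the direct sum of $M^{(r_1)}$ and a free module, so it is torsion free. All non-zero entries have positive degree, since $\beta_j>\alpha_{j+1}\ge\alpha_1$. Thus the resolution is minimal, and Theorem C is proved.

\section{Proof of Theorem D}

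In this section $A$ is a quantum polynomial ring in three variables, with notations as in \S\ref{sec:three}.

\subsection{Preliminaries}

We embed $M$ in $N=M\otimes_AQ$. By a \emph{subspace} we mean a finite dimensional subspace of some $N_p$. For a subspace $V$ put
\[
\delta(V)=\dim VA_1-\dim V .
\]

\begin{lemmas}\label{lem:positive}
If $V\ne0$ then $\delta(V)\ge1$.
\end{lemmas}

\begin{proof}
Otherwise $Vx_1=VA_1=Vx_2$. Right multiplication by $x_1x_2^{-1}$ is then an endomorphism of $V$. An eigenvector $u$ satisfies $u(x_1-\lambda x_2)=0$ for some $\lambda\in k$. This is impossible, as $x_1-\lambda x_2$ is a unit in $Q$.
\end{proof}

Theorem D will follow if we show that every subspace satisfies
\begin{equation}\label{eq:ineq}
\dim V\le\binom{\delta(V)}{2}.
\end{equation}

\subsection{Proof of the inequality}

Assume that \eqref{eq:ineq} fails for some subspace. Let $\delta\ge1$ be the least value of $\delta(V)$ among all counterexamples, in all degrees.

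\begin{step}\label{st:choose}
\emph{There is a counterexample $V$ with $\delta(V)=\delta$ and $\delta(VA_1)>\delta$.}

Let $V$ be a counterexample with $\delta(V)=\delta$. If $\delta(VA_1)\le\delta$ then $VA_1$ is again a counterexample, since $\dim VA_1>\dim V$. By minimality $\delta(VA_1)=\delta$, and we replace $V$ by $VA_1$. If this went on forever, we would have $\dim VA_j=\dim V+j\delta$ for all $j$. But $\dim VA_j\ge\dim A_j=\binom{j+2}{2}$.

We fix such a $V$, say $V\subset N_p$, and put $V_0=V$, $V_1=VA_1$ and $V_2=VA_2$.
\end{step}

\begin{step}\label{st:simple}
\emph{Let $\tau$ be a linear automorphism of $A_1$. Let $\psi_0:V_0\to N_{p'}$ and $\psi_1:V_1\to N_{p'+1}$ be linear maps such that $\psi_1(ua)=\psi_0(u)\tau(a)$ for $u\in V_0$ and $a\in A_1$. Then $\psi_0$ is zero or injective.}

Put $K=\ker\psi_0$ and $U=\im\psi_0$. We have $KA_1\subset\ker\psi_1$ and $UA_1=\im\psi_1$. Hence $\dim KA_1+\dim UA_1\le\dim V_1$, which means that
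\[
\delta(K)+\delta(U)\le\delta .
\]
Suppose that $K$ and $U$ are both non-zero. By Lemma \ref{lem:positive} we have $\delta(K)<\delta$ and $\delta(U)<\delta$, so both satisfy \eqref{eq:ineq}. This yields the contradiction
\[
\dim V=\dim K+\dim U\le\binom{\delta(K)}2+\binom{\delta(U)}2\le\binom\delta2 .
\]
\end{step}

Let $X_i:V_0\to V_1$ and $Y_i:V_1\to V_2$ be right multiplication by $x_i$. The relations $f_j$ give $\sum_{i,l}c_{ilj}Y_lX_i=0$. Therefore we have a complex of vector spaces
\begin{equation}\label{eq:complex}
\bigoplus_{s=0}^2\End_k(V_s)\xrightarrow{d^0}\Hom_k(V_0,V_1)^3\oplus\Hom_k(V_1,V_2)^3\xrightarrow{d^1}\Hom_k(V_0,V_2)^3
\end{equation}
where
\begin{align*}
d^0(e_0,e_1,e_2)&=\bigl((e_1X_i-X_ie_0)_i,\ (e_2Y_l-Y_le_1)_l\bigr),\\
d^1\bigl((\xi_i)_i,(\eta_l)_l\bigr)&=\Bigl(\sum_{i,l}c_{ilj}(Y_l\xi_i+\eta_lX_i)\Bigr)_j .
\end{align*}

\begin{step}\label{st:H0}
\emph{The kernel of $d^0$ is one dimensional.}

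It contains the triple of identity maps. Let $(e_0,e_1,e_2)$ be in the kernel. After subtracting a multiple of the identity triple we may assume that $e_0$ is not injective. Then $e_0=0$ by Step \ref{st:simple}, with $\tau$ the identity. As $V_1=V_0A_1$ and $V_2=V_1A_1$, it follows that $e_1=0$ and $e_2=0$.
\end{step}

\begin{step}\label{st:H2}
\emph{The map $d^1$ is surjective.}

A linear form on $\Hom_k(V_0,V_2)^3$ can be written as $(\zeta_j)_j\mapsto\sum_j\tr(\phi_j\zeta_j)$, with linear maps $\phi_j:V_2\to V_0$. Assume that it vanishes on the image of $d^1$. Varying the $\eta_l$ and the $\xi_i$ separately, we obtain
\begin{align}
\sum_{i,j}c_{ilj}\,\phi_j(u)x_i&=0\qquad(u\in V_2,\ l=1,2,3),\label{eq:dual1}\\
\sum_{l,j}c_{ilj}\,\phi_j(ux_l)&=0\qquad(u\in V_1,\ i=1,2,3).\label{eq:dual2}
\end{align}
We have to show that all $\phi_j$ are zero. For this we apply Lemma \ref{lem:koszul} three times. The resulting maps are linear by the uniqueness in that lemma.

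First let $u\in V_2$ and define $\gamma$ by $\gamma(\nu(x_j))=\phi_j(u)$. By \eqref{eq:span1} and \eqref{eq:dual1} the lemma applies. We get $\psi_2:V_2\to N_{p-1}$ with
\[
\phi_j(u)=\psi_2(u)\nu(x_j)\qquad(u\in V_2).
\]

Next let $u\in V_1$ and define $\gamma$ by $\gamma(\nu(a))=\psi_2(ua)$. Equation \eqref{eq:dual2} now reads $\sum_{l,j}c_{ilj}\gamma(\nu(x_l))\nu(x_j)=0$. By \eqref{eq:span2} the lemma applies, and we get $\psi_1:V_1\to N_{p-2}$ with
\[
\psi_2(ua)=\psi_1(u)\nu(a)\qquad(u\in V_1,\ a\in A_1).
\]

Finally let $u\in V_0$ and define $\gamma$ by $\gamma(\nu(a))=\psi_1(ua)$. Since $g_i$ is a relation,
\[
\sum_{l,j}c_{ilj}\,\gamma(\nu(x_l))\nu(x_j)=\psi_2\Bigl(u\sum_{l,j}c_{ilj}x_lx_j\Bigr)=0 .
\]
Using \eqref{eq:span2} again we get $\psi_0:V_0\to N_{p-3}$ with
\[
\psi_1(ua)=\psi_0(u)\nu(a)\qquad(u\in V_0,\ a\in A_1).
\]

Combining the three formulas gives
\begin{equation}\label{eq:three}
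\phi_j(uab)=\psi_0(u)\nu(a)\nu(b)\nu(x_j)\qquad(u\in V_0,\ a,b\in A_1).
\end{equation}
In particular $\psi_0(V_0)A_3\subset V_0$. If $\psi_0$ were injective, Lemma \ref{lem:positive} would give $\dim\psi_0(V_0)A_3>\dim V_0$. So $\psi_0$ is not injective, and $\psi_0=0$ by Step \ref{st:simple}. Now \eqref{eq:three} shows that $\phi_j=0$.
\end{step}

\begin{step}
\emph{Conclusion.}

Put $v_s=\dim V_s$. By Steps \ref{st:H0} and \ref{st:H2} the Euler characteristic of \eqref{eq:complex} is at most one:
\[
v_0^2+v_1^2+v_2^2-3v_0v_1-3v_1v_2+3v_0v_2\le1 .
\]
By Step \ref{st:choose} we have $v_1=v_0+\delta$ and $v_2=v_0+2\delta+r$ with $r\ge1$. After substitution the inequality becomes
\[
2rv_0+r\delta+r^2-\delta^2\le1 .
\]
The left hand side is at least $2v_0+\delta+1-\delta^2$. Hence $v_0\le\binom\delta2$, contrary to the choice of $V$. This proves Theorem D.\qed
\end{step}

\subsection{A refinement}

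For a subspace $V\subset N_p$ put
\[
(V:A_1)=\{u\in N_{p-1}\mid uA_1\subset V\}.
\]
This space is finite dimensional, since multiplication by $x_1$ embeds it in $V$. By \eqref{eq:ineq} we have
\begin{equation}\label{eq:colon}
\bigl(\dim(V:A_1)\bigr)^+\le\dim V .
\end{equation}
By Lemma \ref{lem:koszul}, $(V:A_1)$ is isomorphic to the kernel of the second map in \eqref{eq:koszul}, restricted to $V^3$.

\begin{propositions}\label{prop:pers}
If $\dim VA_1=(\dim V)^+$ then $\dim VA_{j+1}=(\dim VA_j)^+$ for all $j\ge0$.
\end{propositions}

\begin{proof}
By induction it is enough to treat $j=1$, and we may assume that $V\ne0$. Put $v=\dim V$, $v'=\dim(V:A_1)$ and $\delta=\delta(V)$. By hypothesis $\delta\ge2$ and $v>\binom{\delta-1}2$.

We claim that $v'\le v-\delta+1$. If not, then $v'\ge v-\delta+2>\binom{\delta-2}2$. This gives $(v')^+\ge v'+\delta-1>v$, contradicting \eqref{eq:colon}.

In the subcomplex $V^3\to(VA_1)^3\to VA_2$ of \eqref{eq:koszul}, the first map has rank $3v-v'$ and the second is surjective. Hence
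\[
\dim VA_2\le3(v+\delta)-(3v-v')\le(v+\delta)+(\delta+1).
\]
Since $v+\delta>\binom\delta2$, the right hand side is at most $(v+\delta)^+$. The opposite inequality is Theorem D.
\end{proof}

\section{Proof of the results on Hilbert functions}

\subsection{Modules of projective dimension at most one}

\begin{proof}[Proof of Theorem A]
Take $r_0=r_1+1$ in Theorem C and put $\sigma=\alpha_1$. A torsion free module $I$ with resolution \eqref{eq:res} satisfies
\[
q_I(t)=t^\sigma+\sum_j(t^{\alpha_{j+1}}-t^{\beta_j})=t^\sigma+(1-t)g(t)
\]
where
\[
g(t)=\sum_j(t^{\alpha_{j+1}}+\cdots+t^{\beta_j-1})\in t^\sigma\NN[t].
\]
Conversely every pair $\sigma\in\ZZ$, $g\in t^\sigma\NN[t]$ occurs. Indeed, write $g=\sum_jt^{\alpha_{j+1}}$ with non-decreasing exponents, and apply Theorem C with $\alpha_1=\sigma$ and $\beta_j=\alpha_{j+1}+1$.

We have $c_1(I)=g(1)-\sigma$. So $I$ is normalized if and only if $g(1)=\sigma$. In that case $\sigma\ge0$, and \eqref{eq:norm} is equivalent to
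\begin{equation}\label{eq:diff}
(1-t)s(t)=(1+t+\cdots+t^{\sigma-1})-g(t).
\end{equation}
Thus $s_i-s_{i-1}$ is zero for $i<0$, one for $0\le i<\sigma$ and non-positive for $i\ge\sigma$. As $s_i=0$ for $|i|\gg0$, this says that $s$ is a polynomial satisfying \eqref{eq:cast}.

Conversely, if $s$ satisfies \eqref{eq:cast} then \eqref{eq:diff} defines a polynomial $g\in t^\sigma\NN[t]$. Putting $t=1$ shows that $g(1)=\sigma$. Hence $s$ comes from a normalized module.
\end{proof}

\subsection{Lexicographic right ideals}

From here on $A$ is a quantum polynomial ring in three variables. The next lemma is part of the theory of line and point modules in \cite[\S6]{ATV2}. We include a short proof.

\begin{lemmas}\label{lem:line}
For every $0\ne l\in A_1$ there is $0\ne l'\in A_1$ such that $A/lA$ has a submodule isomorphic to $(A/l'A)(-1)$.
\end{lemmas}

\begin{proof}
The map $R\to(A_1/kl)\otimes A_1$ is injective, since $A$ is a domain. Its image defines a plane in $\PP^5$, which must meet the threefold $\PP^1\times\PP^2$ of tensors of rank one. So there are $u,b,l'\in A_1$ with $u\notin kl$, $l'\ne0$ and $ul'=lb$.

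If $b=\lambda l'$ with $\lambda\in k$ then $(u-\lambda l)l'=0$, which is impossible. Thus $b\notin Al'$. Since $l^{-1}u=b\,l'^{-1}$, Lemma \ref{lem:coprime} shows that $ua\in lA$ if and only if $a\in l'A$. So the class of $u$ generates the required submodule.
\end{proof}

\begin{propositions}\label{prop:flags}
For each $m$ there is a complete flag
\[
0=\Lambda_m(0)\subset\Lambda_m(1)\subset\cdots\subset\Lambda_m(\dim A_m)=A_m
\]
such that $\Lambda_m(v)A_1=\Lambda_{m+1}(v^+)$ for all $m$ and all $0\le v\le\dim A_m$.
\end{propositions}

\begin{proof}
Fix $0\ne l\in A_1$. Repeated use of Lemma \ref{lem:line} gives right ideals $A=P_0\supset P_1\supset\cdots$, all containing $lA$, such that $P_j/lA\cong(A/l_jA)(-j)$ with $0\neq l_j\in A_1$. Put $F_{ij}=l^iP_j$ for $i,j\in\NN$. As $l^iA\supset F_{ij}\supset l^{i+1}A$, these right ideals form a descending chain when the pairs $(i,j)$ are ordered lexicographically.

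We have $F_{ij}/l^{i+1}A\cong(A/l_jA)(-i-j)$. So for $i+j\le m$
\begin{equation}\label{eq:dimF}
\dim(F_{ij})_m=\binom{m-i+1}2+(m-i-j+1).
\end{equation}
As $(i,j)$ runs over the pairs with $i+j\le m$, this takes each value $v=1,\ldots,\binom{m+2}2$ exactly once. We let $\Lambda_m(v)$ be the corresponding space $(F_{ij})_m$.

For this $v$ we have $\binom{m-i+1}2<v\le\binom{m-i+2}2$, so $v^+=v+m-i+2$. By \eqref{eq:dimF} this equals $\dim(F_{ij})_{m+1}$. Hence $\Lambda_m(v)A_1\subset(F_{ij})_{m+1}=\Lambda_{m+1}(v^+)$, and equality follows from Theorem D.
\end{proof}

Let $h:\ZZ\to\NN$ satisfy $h(m)\le\dim A_m$ and $h(m+1)\ge h(m)^+$ for all $m$. By the proposition
\[
\Lambda(h)=\bigoplus_m\Lambda_m(h(m))
\]
is a right ideal of $A$ with Hilbert function $h$. For $A=S$ we may take $l=x$ and $P_j=(x,y^j)$, and then $\Lambda(h)$ is the usual lexicographic ideal.

\subsection{Modules of arbitrary projective dimension}

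\begin{proof}[Proof of Theorem B]
Applying Theorem D to the homogeneous components of the module shows that (1) implies (2). It is clear that (3) implies (1).

Assume (2), and put $\epsilon(m)=h(m)-\binom{m+2}2$ for $m\ge-1$. If $\epsilon(m)>0$ then $h(m+1)\ge h(m)^+\ge h(m)+m+3$, so $\epsilon(m+1)>\epsilon(m)$. Repeating this contradicts the fact that $\epsilon$ is eventually constant. Thus $\epsilon(m)\le0$ for all $m\ge-1$. In particular $h(-1)=0$, and as $h$ is non-decreasing it vanishes in all negative degrees. So $h(m)\le\dim A_m$ for all $m$, and $I=\Lambda(h)$ satisfies (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mac}]
The conditions in (1) are necessary by Theorem D, and the ideals $\Lambda(h)$ show that they are sufficient.

A submodule of $\bigoplus_iA(-\alpha_i)$ has a filtration whose factors are of the form $I_i(-\alpha_i)$, for right ideals $I_i\subset A$. It has the same Hilbert function as the submodule $\bigoplus_iI_i(-\alpha_i)$. Since the conditions in (1) do not depend on $A$, this proves (2).

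Similarly, a torsion free module of rank $r$ embeds in $Q^r$. So it has a filtration by $r$ torsion free factors of rank one, and it has the Hilbert function of their direct sum. Each factor is a shift of a normalized module. Hence (3) follows from Theorem B.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
Let $h$ be the Hilbert function of $I$. By Theorem B and Corollary \ref{cor:mac}(1) the right ideal $\Lambda(h)$ is defined. For $v\in\NN$ let $v^-$ be the largest $v'\in\NN$ with $(v')^+\le v$.

Embed $I$ in $Q$ and compute $\Tor_i(I,k)$ from \eqref{eq:koszul}. We find that $\beta_{i,m}(I)=0$ for $i\ge3$. By Theorem D and \eqref{eq:colon} we also have
\begin{align*}
\beta_{0,m}(I)&=h(m)-\dim I_{m-1}A_1\le h(m)-h(m-1)^+,\\
\beta_{2,m}(I)&=\dim(I_{m-2}:A_1)-h(m-3)\le h(m-2)^--h(m-3).
\end{align*}

We claim that both bounds are equalities for $I=\Lambda(h)$. For the first this is Proposition \ref{prop:flags}. For the second put $v=h(m-2)^-$. There is nothing to prove if $v=0$. If $v>0$ then $3\le v^+\le\dim A_{m-2}$, so $m\ge3$. Since $\dim A_{m-2}=(\dim A_{m-3})^+$, we have $v\le\dim A_{m-3}$. Now
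\[
\Lambda_{m-3}(v)A_1=\Lambda_{m-2}(v^+)\subset\Lambda(h)_{m-2}.
\]
Hence $\dim(\Lambda(h)_{m-2}:A_1)\ge v$, which proves the claim.

The two bounds depend only on $h$, and so does $\beta_{0,m}-\beta_{1,m}+\beta_{2,m}$, being the coefficient of $t^m$ in $(1-t)^3h_I(t)$. Therefore $\beta_{i,m}(I)\le\beta_{i,m}(\Lambda(h))$ for all $i$ and $m$, and the right hand side does not depend on $A$. Taking $A=S$ shows that it equals $\beta_{i,m}(L)$.
\end{proof}

\end{document}
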